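\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Optimal constants in normal approximation under moment conditions via Gauss--Hermite quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $n$ independent random variables share their first $p$ moments with the standard normal law, then their standardised sum obeys a bound of order $n^{-(p-1)/2}$ for test functions with a bounded derivative of order $p+1$, $p$ or $p-1$. We find the best constants in these three non-asymptotic bounds. For $p\geq16$ they are $1$, $\sqrt{2/\pi}$ and $\sqrt{8/(\pi\mathrm{e})}$, each divided by $(p+1)!$. The last two improve on the bounds of Gaunt by factors of order $\sqrt p$ and $p$. The first constant is determined for every $p\geq3$, the case $p=2$ being a theorem of Tyurin. For every $p\geq6$ we prove a refined inequality in which the coefficient of the $(p+1)$-th absolute moment is optimal in all three cases. Weighted sums are also treated.
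\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} 60F05, 60E15

\section{Introduction}

Stein's method \cite{stein} estimates the difference between $\E h(W)$ and $\Phi h:=\E h(Z)$, where $Z\sim N(0,1)$, through the equation
\begin{equation}\label{stein}
f''(w)-wf'(w)=h(w)-\Phi h .
\end{equation}
The constants that it produces depend on bounds for the derivatives of the solution $f'(w)=\mathrm{e}^{w^2/2}\int_{-\infty}^w[h(t)-\Phi h]\mathrm{e}^{-t^2/2}\,\mathrm{d}t$. For instance, Daly \cite{daly} proved that, if $h^{(k-1)}$ is Lipschitz, then
\begin{equation}\label{daly}
\|f^{(k+2)}\|\leq2\|h^{(k)}\|,\qquad k\geq1 .
\end{equation}

Let $X_1,\ldots,X_n$ be independent, with first $p$ moments equal to those of $Z$, and put $W_n=n^{-1/2}\sum_{i=1}^nX_i$. The matching moments theorem of Gaunt \cite[Theorem 3.1 and Corollary 3.2]{gaunt} states that
\begin{equation}\label{gaunt}
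|\E h(W_n)-\Phi h|\leq\frac{N_p}{n^{(p+1)/2}}\sum_{i=1}^n\bigg(\frac{\E|X_i|^{p-1}}{(p-1)!}+\frac{\E|X_i|^{p+1}}{p!}\bigg),
\end{equation}
where
\[
N_p=\min\bigg\{\frac{\|h^{(p+1)}\|}{p+1},\ \frac{\Gamma(\frac{p+1}2)\|h^{(p)}\|}{\sqrt2\,\Gamma(\frac p2+1)},\ 3\|h^{(p-1)}\|\bigg\}
\]
is a bound for $\|f^{(p+1)}\|$. By (\ref{daly}), the $3$ can be lowered to $2$. The best uniform bounds for the derivatives of $f$ are now known (Gaunt \cite{gaunt24}), so further progress has to come from elsewhere. Fast rates under moment conditions also follow from asymptotic expansions (Barbour \cite{barbour}), from the theory of ideal metrics (Zolotarev \cite{zolotarev}, Senatov \cite{senatov}) and, under regularity assumptions on the summands, from higher-order Stein kernels (Fathi \cite{fathi}).

Best constants have mainly been studied for $p=2$. With $L=n^{-3/2}\sum_i\E|X_i|^3$, Tyurin \cite{tyurin} showed that
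\[
|\E h(W_n)-\Phi h|\leq L\min\big\{\tfrac16\|h^{(3)}\|,\ \tfrac{\sqrt{2\pi}}8\|h''\|,\ \|h'\|\big\},
\]
and that $\frac16$ is optimal. The last of these bounds was found independently by Goldstein \cite{goldstein}, and the first was refined by Mattner and Shevtsova \cite{ms}. We know of no earlier determination of the best constant for general $p$, nor of one for $\|h^{(p)}\|$ or $\|h^{(p-1)}\|$ at any $p\geq2$.

In this paper we prove that, for $p\geq16$ and all $n\geq1$,
\begin{equation}\label{headline}
|\E h(W_n)-\Phi h|\leq\min\bigg\{\|h^{(p+1)}\|,\sqrt{\frac2\pi}\|h^{(p)}\|,\sqrt{\frac8{\pi\mathrm{e}}}\|h^{(p-1)}\|\bigg\}\frac{\sum_{i}\E|X_i|^{p+1}}{(p+1)!\,n^{(p+1)/2}},
\end{equation}
and that none of the three constants can be lowered (Corollary \ref{exact}). In this normalisation, the coefficients of $\E|X_i|^{p+1}$ given by (\ref{gaunt}) and (\ref{daly}) are $1$, about $\sqrt{p+1}$, and $2(p+1)$, and there is an additional term in $\E|X_i|^{p-1}$. The bound in (\ref{headline}) that involves $\|h^{(p+1)}\|$ holds for all $p\geq4$, while for $p=3$ the best constant is twice as large.

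We deduce (\ref{headline}) from our main result, Theorem \ref{main}, which holds for all $p\geq6$. It has the same optimal coefficients, but replaces $\E|X_i|^{p+1}$ by $\E|X_i|^{p+1}-\E|Z|^{p+1}$ plus a term that is exponentially small in $p$ relative to $\E|Z|^{p+1}$. Some restriction on $p$ is necessary in (\ref{headline}), although we do not claim that $16$ is the smallest possible threshold (Remark \ref{small}).

In Section 2 we use interpolation at the Gauss--Hermite nodes to bound the distance from a single summand to $Z$. In Section 3 we pass to sums, using a second-order telescoping identity of the type introduced by Bergstr\"om \cite{bergstrom}. Combining such identities with Gaussian smoothing is a classical technique; see \cite{zolotarev,senatov} and the account in Mattner \cite{mattner}. What makes exact constants accessible here is that Stein's method and the results of Section 2 bound the second-order terms by a very small quantity. We finish with weighted sums and random vectors.

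\vspace{3mm}

\emph{Notation.} We write $\|\cdot\|$ for the supremum norm, and $C_b^\infty$ for the bounded functions with bounded derivatives of all orders. For $s\geq1$, let $\F_s$ consist of the $h\in C^{s-1}(\R)$ for which $h^{(s-1)}$ is Lipschitz, with Lipschitz constant $\|h^{(s)}\|$. Let $\F_0$ consist of the bounded continuous functions. For $s\geq1$, the Zolotarev distance between random variables with finite $s$-th absolute moments is
\[
\zeta_s(X,X')=\sup\{|\E h(X)-\E h(X')|:h\in\F_s,\ \|h^{(s)}\|\leq1\}.
\]
By mollification, the supremum may be restricted to smooth $h$ whose derivatives of order at least $s$ are bounded. We write $X\in\M_k$ if $\E|X|^k<\infty$ and $\E X^l=\E Z^l$ for $1\leq l\leq k$. The monic Hermite polynomials $H_k$ satisfy $\E H_k(Z)^2=k!$, and we set $c_k=\E|H_k(Z)|\leq\sqrt{k!}$. In particular,
\[
c_0=1,\qquad c_1=\sqrt{2/\pi}=0.7978\ldots,\qquad c_2=\sqrt{8/(\pi\mathrm{e})}=0.9678\ldots.
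\]
Throughout,
\[
r=p+1,\qquad m=\lfloor p/2\rfloor,\qquad q_k=\frac{k!}{(2k)!},\qquad\delta(X)=\frac{\E|X|^r-\E|Z|^r}{r!}.
\]

\section{Bounds for Zolotarev distances between a single summand and the normal distribution}

We first recall two facts about divided differences (see de Boor \cite{deboor}). Given real nodes $t_1,\ldots,t_s$, possibly repeated, put $\omega_k(x)=\prod_{l\leq k}(x-t_l)$. For $h\in C^s(\R)$, Newton's formula reads
\begin{equation}\label{newton}
h(x)=\sum_{k=0}^{s-1}h[t_1,\ldots,t_{k+1}]\,\omega_k(x)+h[x,t_1,\ldots,t_s]\,\omega_s(x).
\end{equation}
The Hermite--Genocchi formula states that
\begin{equation}\label{hg}
h[x_0,\ldots,x_k]=\frac1{k!}\E h^{(k)}(D_0x_0+\cdots+D_kx_k),
\end{equation}
where $(D_0,\ldots,D_k)$ is uniform on the simplex of probability vectors. Hence, if $X,X'\in\M_{s-1}$ have finite $s$-th absolute moments, then
\begin{equation}\label{omega}
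\zeta_s(X,X')\leq\frac{\E|\omega_s(X)|+\E|\omega_s(X')|}{s!}.
\end{equation}
Taylor expansion corresponds to placing every node at $0$. We use the zeros of Hermite polynomials instead. The choice $\omega_{2k}=H_k^2$ gives
\begin{equation}\label{even}
\zeta_{2k}(X,X')\leq2q_k,\qquad X,X'\in\M_{2k}.
\end{equation}

We also need an exact form of the remainder. Let $Y_k$ follow the Gauss--Hermite quadrature law: it puts positive mass on each of the $k$ zeros of $H_k$ and none elsewhere, and $Y_k\in\M_{2k-1}$. For $X\in\M_{2m}$, let $\hat X$ have law $H_m(x)^2\,\mathbb{P}(X\in\mathrm{d}x)/m!$. Let $B$ have density $2m(1-u)^{2m-1}$ on $(0,1)$. Let $T=\sum_{l=1}^{2m}D_lt_l$, where $t_1,\ldots,t_{2m}$ are the zeros of $H_m^2$ and $(D_1,\ldots,D_{2m})$ is uniform on the simplex. Taking $\hat X$, $B$ and $T$ independent, we define
\[
U_X=B\hat X+(1-B)T .
\]
This is a distributional transformation of the kind studied by Goldstein and Reinert \cite{gr05} and D\"obler \cite{dobler}. The identity below is the classical quadrature error formula in probabilistic form. It contains the extremality of $Y_m$ in the $2m$-convex order of Denuit et al.\ \cite{dls}; these orders were applied to Zolotarev distances in \cite{ms}.

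\begin{lemma}\label{rep}
Let $m\geq1$ and $X\in\M_{2m}$. Suppose that $h\in C^{2m}(\R)$ and that, for some $a\geq0$, we have $h^{(2m)}(x)=O(1+|x|^a)$ and $\E|X|^{2m+a}<\infty$. Then
\begin{equation}\label{repeq}
\E h(X)-\E h(Y_m)=q_m\E h^{(2m)}(U_X).
\end{equation}
Moreover, $T$ and $\hat Z$ are symmetric, and
\begin{equation}\label{mom}
\E T^2=\frac{m-1}{2m+1},\qquad\E\hat Z^2=2m+1,\qquad\E U_Z^2\leq\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{newton}) with $\omega_{2m}=H_m^2$. The polynomial part $Q$ has degree less than $2m$ and agrees with $h$ at the nodes, so $\E Q(X)=\E Q(Y_m)=\E h(Y_m)$. In (\ref{hg}) with $k=2m$, the variable $D_0$ has the law of $B$, and $(D_1,\ldots,D_{2m})/(1-D_0)$ is uniform and independent of $D_0$. The remainder in (\ref{newton}) is therefore $H_m(x)^2\,\E h^{(2m)}(Bx+(1-B)T)/(2m)!$, which gives (\ref{repeq}).

Symmetry holds because $H_m^2$ is even. From $H_m(x)=x^m-\binom m2x^{m-2}+\cdots$ we get $\sum t_l=0$ and $\sum t_l^2=2m(m-1)$. Since $\E D_kD_l=(1+\mathbf 1_{k=l})/(2m(2m+1))$, this gives $\E T^2$. The recurrence $xH_m=H_{m+1}+mH_{m-1}$ and orthogonality give $\E\hat Z^2$. Finally,
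\[
\E U_Z^2=\E B^2\,\E\hat Z^2+\E(1-B)^2\,\E T^2=\frac{m^2+m+1}{(m+1)(2m+1)}\leq\frac12 .\qedhere
\]
\end{proof}

We can now bound the three distances of interest. For $p\geq3$ define
\[
(\theta_p,\rho_p)=\begin{cases}\big(\frac1p,\ 1\big),&p\text{ odd},\\[1mm]
\Big(\frac1{\sqrt2}+\frac1{\sqrt{p+1}},\ \frac{2p}{p-1}\sqrt{\frac{p+1}{p-2}}\Big),&p\text{ even},\end{cases}
\qquad b(X)=\delta(X)+\theta_pq_m .
\]

\begin{proposition}\label{single}
Let $p\geq3$, $X\in\M_p$ and $\E|X|^r<\infty$. Then
\begin{align}
\zeta_{p+1}(X,Z)&\leq b(X),\label{top}\\
\zeta_p(X,Z)^2&\leq\begin{cases}\frac{p+1}p\,q_m\big(b(X)+\frac{q_m}p\big),&p\text{ odd},\\ 4q_m^2,&p\text{ even},\end{cases}\label{mid}\\
\zeta_{p-1}(X,Z)&\leq2\rho_pq_m.\label{low}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $p=2m+1$. Then (\ref{low}) is (\ref{even}). As $H_{m+1}^2$ is monic of degree $r$, we have $\E H_{m+1}(X)^2=(m+1)!+r!\,\delta(X)$. So (\ref{omega}) gives $\zeta_r(X,Z)\leq\delta(X)+2q_{m+1}$, which is (\ref{top}) because $2q_{m+1}=q_m/p$.

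For (\ref{mid}), construct $U_X$ and $U_Z$ from the same $B$ and $T$, with $\hat X$ and $\hat Z$ independent. Then $U_X-U_Z=B(\hat X-\hat Z)$ and $\E B=1/p$. The polynomial $x^2H_m(x)^2$ is monic of degree $r$, so $\E\hat X^2=p+r!\,\delta(X)/m!$. Lemma \ref{rep} now gives
\[
\zeta_p(X,Z)^2\leq\frac{q_m^2}{p^2}\E(\hat X-\hat Z)^2=\frac{q_m^2}{p^2}\bigg(2p+\frac{r!}{m!}\delta(X)\bigg)=\frac{p+1}pq_m\bigg(\delta(X)+\frac{2q_m}{p+1}\bigg),
\]
and (\ref{mid}) follows.

Suppose now that $p=2m\geq4$. Then (\ref{mid}) is (\ref{even}). Apply (\ref{repeq}) to $h(x)=|x|^r$. Since $\E[U_X\mid\hat X]=\hat X/r$, Jensen's inequality yields
\[
\E|X|^r-\E|Y_m|^r=r!\,q_m\E|U_X|\geq m!\,\E|\hat X|=\E[|X|H_m(X)^2].
\]
Hence (\ref{omega}), with $\omega_r(x)=xH_m(x)^2$, gives
\begin{equation}\label{topeven}
r!\,\zeta_r(X,Z)\leq\E|X|^r-\E|Y_m|^r+\E[|Z|H_m(Z)^2].
\end{equation}
The right-hand side equals $r!\{\delta(X)+q_m(\E|U_Z|+\E|\hat Z|/r)\}$, and (\ref{top}) follows from (\ref{mom}).

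It remains to prove (\ref{low}). The variable $T$ is a non-degenerate linear image of the uniform law on a simplex, so it has a log-concave density $\varphi_T$ (Pr\'ekopa \cite{prekopa}). For an even log-concave density one has $\varphi_T(0)^2\,\E T^2\leq\frac12$ (Hensley \cite{hensley}). Let $h$ be smooth, with $\|h^{(2m-1)}\|\leq1$ and $h^{(2m)}$ bounded. The sets $\{\varphi_T>u\}$ are intervals, so for $y\in\R$ and $s>0$,
\[
|\E h^{(2m)}(y+sT)|=\bigg|\int_0^{\varphi_T(0)}\!\!\int_{\{\varphi_T>u\}}h^{(2m)}(y+st)\,\mathrm{d}t\,\mathrm{d}u\bigg|\leq\frac{2\varphi_T(0)}s\leq\frac2s\sqrt{\frac{p+1}{p-2}}.
\]
Conditioning on $(B,\hat X)$ and using $\E(1-B)^{-1}=p/(p-1)$, we obtain $|\E h^{(2m)}(U_X)|\leq\rho_p$. The same bound holds for $U_Z$, and (\ref{repeq}) gives (\ref{low}).
\end{proof}

These estimates will be used in the following combination.

\begin{corollary}\label{comb}
Let $p\geq6$, let $X$ be as in Proposition \ref{single}, and for $\lambda\geq1$ put $K_p(\lambda)=\max\{2\rho_p\lambda/c_2,\lambda^2\}$. Then, for $j=1,2$,
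\[
\Big\{\big(c_jb(X)\big)^{2/j}+\big(\lambda\zeta_{r-j}(X,Z)\big)^{2/j}\Big\}^{j/2}\leq c_j\big(b(X)+K_p(\lambda)q_m\big).
\]
\end{corollary}

\begin{proof}
Write $b=b(X)$, which is non-negative by (\ref{top}). For $j=2$, use (\ref{low}). For $j=1$ and even $p$, the left-hand side is at most $c_1b+2\lambda q_m$, and $1/c_1<2<\rho_p/c_2$. For $j=1$ and odd $p$, we have $(p+1)/p\leq8/7<2c_1^2$. By (\ref{mid}), the square of the left-hand side is then at most
\[
c_1^2\{b^2+2\lambda^2q_m(b+q_m/p)\}\leq c_1^2(b+\lambda^2q_m)^2.\qedhere
\]
\end{proof}

To compare $q_m$ with the normal moments, put
\begin{equation}\label{gamma}
\gamma_p=\frac{\E|Z|^r}{r!\,q_m}=\begin{cases}\dfrac1{2^{m+1}(m+1)}\dbinom{2m}m,&p=2m+1,\\[3mm]\dfrac{2^mc_1}{2m+1},&p=2m.\end{cases}
\end{equation}
Thus $\delta(X)+\kappa q_m\leq\E|X|^r/r!$ whenever $\kappa\leq\gamma_p$. Along odd $p\geq3$, and also along even $p\geq4$, the sequence $\gamma_p$ is non-decreasing, while $\theta_p$ and $\rho_p$ are non-increasing.

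\begin{proposition}\label{topsharp}
Let $X\in\M_p$ and $\E|X|^r<\infty$. If $p\geq4$, then $\zeta_r(X,Z)\leq\E|X|^r/r!$. If $p=3$, then $\zeta_4(X,Z)\leq(\E X^4+1)/4!\leq2\,\E X^4/4!$.
\end{proposition}

\begin{proof}
The case $p=3$ is (\ref{top}). Since $\gamma_5=\frac14>\theta_5$ and $\gamma_8>1.4>\theta_8$, inequality (\ref{top}) also covers odd $p\geq5$ and even $p\geq8$. For $p=6$, use (\ref{topeven}) and
\[
\E[|Z|H_3(Z)^2]=18c_1<9\sqrt3=\E|Y_3|^7 .
\]

Let $p=4$. For $t\geq0$ put
\[
F_\pm(t)=\E(\pm X-t)_+^4,\quad G(t)=\E(Z-t)_+^4,\quad F_0(t)=\E(Y_2-t)_+^4=\tfrac12(1-t)_+^4,
\]
and let $J=\min\{F_+,G\}+\min\{F_-,G\}$. Taylor's formula with integral remainder gives
\[
4!\,\zeta_5(X,Z)\leq\int_0^\infty(|F_+-G|+|F_--G|)=\frac{\E|X|^5}5+2\int_0^\infty(G-J).
\]
So it suffices to show that $\int_0^\infty J\geq\int_0^\infty G$. Applying (\ref{repeq}) to mollifications of $(\pm x-t)_+^4$ shows that $F_\pm\geq F_0$ and $G\geq F_0$. Therefore
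\[
J\geq\min\{F_++F_-,\ G+F_0\}.
\]
We have $\E|X|^3\leq\sqrt3$ by the Cauchy--Schwarz inequality. Jensen's inequality for the probability measure $\frac13X^4\,\mathrm{d}\mathbb{P}$ then gives
\[
F_+(t)+F_-(t)=\E(|X|-t)_+^4\geq3\big(1-\tfrac t3\E|X|^3\big)_+^4\geq\tfrac13(\sqrt3-t)_+^4 .
\]
Next, with $\phi$ the standard normal density,
\begin{align*}
G(t)&=(t^4+6t^2+3)\,\mathbb{P}(Z>t)-(t^3+5t)\phi(t),\\
5\int_t^\infty G&=(t^4+9t^2+8)\phi(t)-(t^5+10t^3+15t)\,\mathbb{P}(Z>t).
\end{align*}
From $\phi(0.8)=0.289691\ldots$ and $\mathbb{P}(Z>0.8)=0.211855\ldots$ we find that $G(0.8)<0.229$ and $\int_{0.8}^\infty G<0.082$. Thus the inequality $G(t)+F_0(t)\leq\frac13(\sqrt3-t)^4$ holds at $t=0.8$, where the right-hand side exceeds $0.25$. It also holds at $t=0$, where it reads $2\leq3$. The function $(G+F_0)^{1/4}$ is convex by Minkowski's inequality, so the inequality holds throughout $[0,0.8]$. Hence $J\geq G+F_0$ on that interval. Since $\int_0^{0.8}F_0>0.099>\int_{0.8}^\infty G$, the proof is complete.
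\end{proof}

\section{Matching moments limit theorems with optimal constants}

Our first step is a bound in which no unmatched moment appears.

\begin{lemma}\label{steinlemma}
Let $k\geq1$ and let $X_1,\ldots,X_l\in\M_{2k+2}$ be independent. Let $a_1,\ldots,a_l>0$, $\sigma^2=\sum a_i^2$ and $S=\sum a_iX_i$. Then, for $g\in C_b^\infty$,
\[
|\E g(S)-\E g(\sigma Z)|\leq\frac{4q_k\|g^{(2k)}\|}{\sigma^2}\sum_{i=1}^la_i^{2k+2}.
\]
\end{lemma}

\begin{proof}
Let $X_i^*$ be independent of the other variables and have the zero bias distribution of $X_i$ (Goldstein and Reinert \cite{gr97}), defined by $\E X_iu(X_i)=\E u'(X_i^*)$. Taking $u$ to be a power shows that $X_i^*\in\M_{2k}$. Let $f$ solve (\ref{stein}) for $h(w)=g(\sigma w)$, and put $W^{(i)}=(S-a_iX_i)/\sigma$. Then
\[
\E g(S)-\E g(\sigma Z)=\sum_{i=1}^l\frac{a_i^2}{\sigma^2}\,\E\Big[f''\Big(W^{(i)}+\frac{a_i}\sigma X_i\Big)-f''\Big(W^{(i)}+\frac{a_i}\sigma X_i^*\Big)\Big].
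\]
By (\ref{daly}), the $2k$-th derivative of $x\mapsto f''(w+a_ix/\sigma)$ is bounded by $2a_i^{2k}\|g^{(2k)}\|$. Now condition on $W^{(i)}$ and apply (\ref{even}) to $X_i$ and $X_i^*$.
\end{proof}

We next set up the decomposition used in the remaining proofs. Write $P_tu(x)=\E u(x+\sqrt tZ)$. Differentiating the normal density gives
\begin{equation}\label{smooth}
\|(P_tu)^{(s+k)}\|\leq c_kt^{-k/2}\|u^{(s)}\|,\qquad u\in\F_s,\quad s,k\geq0,\quad t>0 .
\end{equation}
Let $X_1,\ldots,X_n\in\M_p$ be independent with finite $r$-th absolute moments. Let $j\in\{0,1,2\}$ and $h\in\F_{r-j}$, normalised so that $\|h^{(r-j)}\|\leq1$. For weights $a_i>0$ put
\begin{gather*}
v_i=a_i^2,\qquad S_i=\sum_{l\leq i}a_lX_l,\qquad\sigma_i^2=\sum_{l\leq i}v_l,\qquad\tau_i=\sigma_n^2-\sigma_i^2,\\
\psi_i(x)=\E h(x+a_iX_i)-\E h(x+a_iZ).
\end{gather*}
Telescoping the sequence $\E P_{\tau_i}h(S_i)$, $0\leq i\leq n$, gives
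\begin{equation}\label{tele}
\E h(S_n)-\E h(\sigma_nZ)=\sum_{i=1}^n\E P_{\tau_i}\psi_i(S_{i-1})=\sum_{i=1}^n(A_i+R_i),
\end{equation}
where
\[
A_i=\E P_{\tau_i}\psi_i(\sigma_{i-1}Z),\qquad R_i=\E P_{\tau_i}\psi_i(S_{i-1})-\E P_{\tau_i}\psi_i(\sigma_{i-1}Z).
\]
Note that $R_1=0$, and that
\begin{equation}\label{psi}
\max\{|A_i|,|A_i+R_i|\}\leq\|\psi_i\|\leq a_i^{r-j}\zeta_{r-j}(X_i,Z).
\end{equation}
Also, $A_i=\E u(a_iX_i)-\E u(a_iZ)$ with $u=P_{\sigma_n^2-v_i}h$. So for $n\geq2$, by (\ref{smooth}),
\begin{equation}\label{Ai}
|A_i|\leq c_j(\sigma_n^2-v_i)^{-j/2}a_i^r\,\zeta_r(X_i,Z).
\end{equation}
For $j=0$, (\ref{tele}) and (\ref{psi}) give the usual Lindeberg bound
\begin{equation}\label{lind}
\zeta_r(S_n,\sigma_nZ)\leq\sum_{i=1}^na_i^r\zeta_r(X_i,Z).
\end{equation}

For $p\geq6$ define
\[
\lambda_m=1+4\binom{2m-2}{m-1}^{-1/2}\sum_{l=1}^\infty\frac1{l^{m-1}},\qquad\kappa_p=\theta_p+K_p(\lambda_m).
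\]
The sequence $\lambda_m$ decreases, with $\lambda_3<3.7$ and $\lambda_8<1.07$. Also $\rho_6<3.18$ and $\rho_{16}<2.36$. Consequently $\kappa_p<26$ for all $p\geq6$, and
\begin{equation}\label{kappa}
\kappa_p<6.2\quad(p\geq16\text{ even}),\qquad\kappa_p<2.3\quad(p\geq17\text{ odd}).
\end{equation}

\begin{theorem}\label{main}
Let $p\geq6$ and $m=\lfloor p/2\rfloor$. Let $X_1,\ldots,X_n\in\M_p$ be independent with $\E|X_i|^{p+1}<\infty$, and put $W_n=n^{-1/2}\sum_{i=1}^nX_i$. Then, for $j\in\{0,1,2\}$ and $h\in\F_{p+1-j}$,
\begin{equation}\label{maineq}
|\E h(W_n)-\Phi h|\leq\frac{c_j\|h^{(p+1-j)}\|}{n^{(p+1)/2}}\sum_{i=1}^n\bigg(\frac{\E|X_i|^{p+1}-\E|Z|^{p+1}}{(p+1)!}+\kappa_p\frac{m!}{(2m)!}\bigg).
\end{equation}
For $j=0$ this holds for all $p\geq3$, with $\theta_p$ in place of $\kappa_p$.
\end{theorem}

\begin{proof}
For $j=0$, combine (\ref{lind}) and (\ref{top}). Let $j\in\{1,2\}$. The case $n=1$ follows from Corollary \ref{comb}, so assume that $n\geq2$. We use (\ref{tele}) with all $a_i=1$ and $\|h^{(r-j)}\|\leq1$, and we write $b_i=b(X_i)$ and $z_i=\zeta_{r-j}(X_i,Z)$.

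Let $k=m-1\geq2$, so that $\M_p\subset\M_{2k+2}$. For $1<i<n$ we have $P_{n-i}\psi_i\in C_b^\infty$. Lemma \ref{steinlemma}, (\ref{smooth}) and (\ref{psi}) give
\[
|R_i|\leq4q_k\|(P_{n-i}\psi_i)^{(2k)}\|\leq\frac{4q_kc_{2k}}{(n-i)^k}z_i\leq4\binom{2k}k^{-1/2}\frac{z_i}{(n-i)^k}.
\]
We bound $A_i$ for $i<n$ by (\ref{Ai}) and (\ref{top}), and $A_n+R_n$ by (\ref{psi}). This yields
\[
\zeta_{r-j}(S_n,\sqrt nZ)\leq\frac{c_j}{(n-1)^{j/2}}\sum_{i=1}^{n-1}b_i+z_n+4\binom{2k}k^{-1/2}\sum_{i=1}^{n-1}\frac{z_i}{(n-i)^k}.
\]
The left-hand side does not depend on the order of the summands. Averaging over the $n$ cyclic shifts of that order, we obtain
\begin{align*}
\zeta_{r-j}(S_n,\sqrt nZ)&\leq\frac1n\sum_{i=1}^n\big\{(n-1)^{1-j/2}c_jb_i+\lambda_mz_i\big\}\\
&\leq n^{-j/2}\sum_{i=1}^n\big\{(c_jb_i)^{2/j}+(\lambda_mz_i)^{2/j}\big\}^{j/2}.
\end{align*}
The second step is an identity for $j=2$, and is the Cauchy--Schwarz inequality for $j=1$. By Corollary \ref{comb}, the $i$-th term of the last sum is at most $c_j(\delta(X_i)+\kappa_pq_m)$. Since $\zeta_{r-j}(W_n,Z)=n^{-(r-j)/2}\zeta_{r-j}(S_n,\sqrt nZ)$, this proves (\ref{maineq}).
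\end{proof}

The coefficient $c_j$ cannot be lowered, even at the price of a larger additive term.

\begin{proposition}\label{lower}
Let $p\geq2$ and $j\in\{0,1,2\}$. Suppose that there are constants $C,C'$ such that
\[
|\E h(W_n)-\Phi h|\leq\frac{\|h^{(r-j)}\|}{r!\,n^{(p-1)/2}}\big(C\,\E|X_1|^r+C'\big)
\]
for all $n$, all $h\in C_b^\infty$, and all independent, identically distributed $X_i\in\M_p$ taking finitely many values. Then $C\geq c_j$.
\end{proposition}

\begin{proof}
Fix $h$ and the law of $X_1$, and put $\epsilon=\E X_1^r-\E Z^r$. Use (\ref{tele}) with $a_i=n^{-1/2}$. Taylor's theorem gives
\[
\psi_i(x)=\frac{\epsilon\,h^{(r)}(x)}{r!\,n^{r/2}}+O(n^{-(r+1)/2})
\]
uniformly in $x$. By (\ref{lind}), applied to $S_{i-1}$ and the test function $P_{\tau_i}h^{(r)}$, we have $\E P_{\tau_i}h^{(r)}(S_{i-1})=\E h^{(r)}(Z)+O(n^{-1/2})$ uniformly in $i$. Hence
\[
\lim_{n\to\infty}r!\,n^{(p-1)/2}\big(\E h(W_n)-\Phi h\big)=\epsilon\,\E h^{(r)}(Z)=\epsilon\,\E[H_j(Z)h^{(r-j)}(Z)],
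\]
where the last step is integration by parts.

Take a smooth $u:[-L,L]\to[-1,1]$ that vanishes near $\pm L$, and extend it by $u(x+2L)=-u(x)$. The extension is periodic with mean zero, so it equals $h^{(r-j)}$ for some periodic $h\in C_b^\infty$. Letting $u$ approximate the sign of $H_j$, and letting $L\to\infty$, we conclude that
\begin{equation}\label{nec}
c_j|\E X_1^r-\E Z^r|\leq C\,\E|X_1|^r+C'.
\end{equation}

Let $y_1,\ldots,y_r$ be the atoms of $Y_r$, let $w_1,\ldots,w_r>0$ be their masses, and let $\ell_1,\ldots,\ell_r$ be the corresponding Lagrange polynomials, which have degree $p$. Fix $t>0$. For large $x$, give $X_1$ mass $tx^{-r}$ at $x$ and mass $w_k-tx^{-r}\ell_k(x)$ at $y_k$. These masses are positive, because $x^{-r}\ell_k(x)\to0$. Every polynomial $Q$ of degree at most $p$ satisfies $Q(x)=\sum_k\ell_k(x)Q(y_k)$, so the masses sum to one and $X_1\in\M_p$. As $x\to\infty$, we have $\E X_1^r\to\E Y_r^r+t=\E Z^r+t$ and $\E|X_1|^r\to\E|Y_r|^r+t$. Thus (\ref{nec}) gives $c_jt\leq C(\E|Y_r|^r+t)+C'$, and we let $t\to\infty$.
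\end{proof}

\begin{corollary}\label{exact}
Suppose that either $j=0$ and $p\geq4$, or $j\in\{1,2\}$ and $p\geq16$. Let $X_1,\ldots,X_n\in\M_p$ be independent with $\E|X_i|^{p+1}<\infty$. Then, for $h\in\F_{p+1-j}$,
\begin{equation}\label{exacteq}
|\E h(W_n)-\Phi h|\leq\frac{c_j\|h^{(p+1-j)}\|}{(p+1)!\,n^{(p+1)/2}}\sum_{i=1}^n\E|X_i|^{p+1}.
\end{equation}
For each such $p$ and $j$ the constant $c_j$ is the smallest possible, even for identically distributed summands and $h\in C_b^\infty$. For $j=0$ and $p=3$, both assertions hold with $2$ in place of $c_0$.
\end{corollary}

\begin{proof}
For $j=0$, use (\ref{lind}) and Proposition \ref{topsharp}. For $j=1,2$, formula (\ref{gamma}) gives $\gamma_{16}>12$ and $\gamma_{17}=1430/512>2.7$. By (\ref{kappa}) we have $\kappa_p<\gamma_p$ for all $p\geq16$, so (\ref{maineq}) implies (\ref{exacteq}). Optimality of $c_j$ is Proposition \ref{lower}. For $p=3$, take $n=1$, $X_1=Y_2$ and $h(x)=\cos(tx)$, and note that $|\cos t-\mathrm{e}^{-t^2/2}|\sim2t^4/4!$ as $t\to0$.
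\end{proof}

\begin{remark}\label{small}
Inequality (\ref{exacteq}) is false for some small $p$. Take $n=1$ and $h(x)=\cos2x$. For $X_1=Y_2$ the left-hand side is $0.551\ldots$, which violates (\ref{exacteq}) when $p\in\{2,3\}$ and $j\in\{1,2\}$. For $X_1=Y_3$ it is $0.215\ldots$, whereas the right-hand side for $p=5$, $j=2$ is $0.193\ldots$. We have not determined the best constants in (\ref{exacteq}) for $j\in\{1,2\}$ and $p\leq15$. For $6\leq p\leq15$, Theorem \ref{main} and Proposition \ref{lower} give the best coefficient of $\E|X_i|^{p+1}$ when an additive term is allowed.
\end{remark}

\begin{remark}
By (\ref{gamma}), $\kappa_p/\gamma_p=O(p^{3/2}2^{-p/2})$. So if $\E|X_i|^r\leq\E|Z|^r$ for all $i$, then (\ref{maineq}) improves on (\ref{gaunt}) by a factor that is exponential in $p$. An example is $X_i\sim Y_{m+1}$ with $p=2m+1$, for which $\delta(X_i)=-q_m/(2p)$. In this example $h(x)=x^r$ gives equality, for every $n$, in the last assertion of Theorem \ref{main}.
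\end{remark}

\begin{remark}
Theorem 3.1 of \cite{gaunt} also allows the moments to match only approximately. For $j=0$ our approach does so too. Choose nodes with $\omega_r=H_{m+1}^2$ for odd $p$, and $\omega_r(x)=xH_m(x)^2$ for even $p$. For any independent $X_i$ with finite $r$-th absolute moments and any $h\in C_b^\infty$, formulas (\ref{newton}), (\ref{hg}) and the first identity in (\ref{tele}) bound $|\E h(W_n)-\Phi h|$ by
\[
\sum_{i=1}^n\bigg\{\sum_{k=1}^p\frac{\|h^{(k)}\|}{k!\,n^{k/2}}|\E\omega_k(X_i)-\E\omega_k(Z)|+\frac{\|h^{(r)}\|}{r!\,n^{r/2}}\big(\E|\omega_r(X_i)|+\E|\omega_r(Z)|\big)\bigg\}.
\]
When the moments match and $p\geq5$, the proofs in Section 2 show that this is at most the right-hand side of (\ref{exacteq}) with $j=0$. We do not have a sharp analogue for $j=1,2$.
\end{remark}

We now allow the summands to have different variances. The optimal coefficients are unchanged, but the additive term is larger.

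\begin{theorem}\label{weights}
Let $p$, $j$, $h$ and $X_1,\ldots,X_n$ be as in Theorem \ref{main}. Let $W=\sum_{i=1}^na_iX_i$, where $a_i\in\R$ and $\sum a_i^2=1$. Then
\[
|\E h(W)-\Phi h|\leq c_j\|h^{(r-j)}\|\sum_{i=1}^n|a_i|^r\big(\delta(X_i)+74\rho_pq_m\big).
\]
If $p\geq28$, or if $j=0$, then
\[
|\E h(W)-\Phi h|\leq\frac{c_j\|h^{(p+1-j)}\|}{(p+1)!}\sum_{i=1}^n\E|a_iX_i|^{p+1},
\]
and the constant $c_j$ is the smallest possible.
\end{theorem}

\begin{proof}
Optimality follows from Proposition \ref{lower}. Since $\M_p$ is invariant under a change of sign, we may assume that $a_1\geq\cdots\geq a_n>0$. For $j=0$, use (\ref{lind}) with Propositions \ref{single} and \ref{topsharp}. Let $j\in\{1,2\}$ and $\|h^{(r-j)}\|\leq1$. By (\ref{Ai}), (\ref{top}) and (\ref{psi}), the number $x_i=|A_i|/a_i^r$ satisfies
\[
x_i^{2/j}=(1-v_i)x_i^{2/j}+v_ix_i^{2/j}\leq\big(c_jb(X_i)\big)^{2/j}+\zeta_{r-j}(X_i,Z)^{2/j}.
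\]
Corollary \ref{comb} with $\lambda=1$ therefore gives
\begin{equation}\label{Aw}
|A_i|\leq c_ja_i^r\big(b(X_i)+2\rho_pq_m/c_2\big).
\end{equation}

To bound $R_i$, put $\alpha=(p-1)/2>2$ and define $V$ by $V^\alpha=\sum v_i^{1+\alpha}=\sum a_i^r$. By Jensen's inequality, $\sum v_i^{1+u}\leq V^u$ for $0\leq u\leq\alpha$. Applying (\ref{low}) to $h^{(2-j)}\in\F_{p-1}$ gives $\|\psi_i^{(2-j)}\|\leq2\rho_pq_mv_i^\alpha$. We always have $|R_i|\leq2\|\psi_i^{(2-j)}\|$; for $j=1$ this holds because $\E|S_{i-1}|+\E|\sigma_{i-1}Z|\leq2$. For $1<i<n$, Lemma \ref{steinlemma} with $k=2$, together with (\ref{smooth}) and $\tau_i\leq1$, also gives
\[
|R_i|\leq\frac{V^2}{3\sigma_{i-1}^2}\|(P_{\tau_i}\psi_i)^{(4)}\|\leq\frac{\sqrt{24}\,V^2}{3\sigma_{i-1}^2\tau_i^2}\|\psi_i^{(2-j)}\|.
\]
Hence, with the minimum read as $1$ when $i=n$,
\begin{equation}\label{Rw}
\sum_{i=1}^n|R_i|\leq4\rho_pq_m\sum_{i=2}^nv_i^\alpha\min\bigg\{1,\frac{V^2}{\sigma_{i-1}^2\tau_i^2}\bigg\}.
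\end{equation}

For $i\geq2$ we have $\sigma_{i-1}^2\geq v_i$. The indices with $\tau_i\geq\frac12$ therefore contribute at most $4V^2\sum v_i^{\alpha-1}\leq4V^\alpha$ to the last sum. For the other indices $\sigma_i^2>\frac12$, so that $\sigma_{i-1}^2>\frac14$. Since $v_i^\alpha\sigma_i^2\leq V^\alpha$, they also satisfy $v_i\leq V_1:=2^{1/\alpha}V$. Let $w(t)=1$ for $t\leq2V$ and $w(t)=4V^2/t^2$ for $t>2V$. This function is non-increasing, and the intervals $[\tau_i,\tau_i+v_i)$ are disjoint. So these indices contribute at most
\[
V_1^{\alpha-1}\sum_{i\geq2:\ \tau_i<1/2}v_iw(\tau_i)\leq V_1^{\alpha-1}\int_0^\infty w(t-V_1)\,\mathrm{d}t=V_1^{\alpha-1}(V_1+4V)\leq10V^\alpha .
\]
Thus (\ref{Rw}) is at most $56\rho_pq_m\sum a_i^r$. Together with (\ref{tele}) and (\ref{Aw}), this proves the first bound, because $\theta_p\leq\rho_p$ and $1+2/c_2+56/c_j<74$. The second bound follows, since $\gamma_{28}>450>74\rho_{28}$ and $\gamma_{29}>81>74\rho_{29}$.
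\end{proof}

Finally, the constants carry over to the vectors with independent coordinates that are considered in \cite{gaunt}.

\begin{corollary}
Let $p\geq16$, and let $X_{i,l}\in\M_p$, $1\leq i\leq n$, $1\leq l\leq d$, be independent with finite $r$-th absolute moments. Let $\mathbf{W}_n$ have coordinates $n^{-1/2}\sum_iX_{i,l}$, and let $\mathbf{Z}$ be standard normal in $\R^d$. If $h$ and its partial derivatives up to order $r$ are bounded and continuous, then
\[
|\E h(\mathbf{W}_n)-\E h(\mathbf{Z})|\leq\frac1{r!\,n^{r/2}}\sum_{l=1}^d\min_{0\leq j\leq2}\bigg\{c_j\bigg\|\frac{\partial^{r-j}h}{\partial w_l^{r-j}}\bigg\|\bigg\}\sum_{i=1}^n\E|X_{i,l}|^r .
\]
None of the constants $c_j$ can be lowered, for any $d$.
\end{corollary}

\begin{proof}
Replace the coordinates of $\mathbf{W}_n$ by independent standard normal variables one at a time. At each step, condition on the other coordinates and apply (\ref{exacteq}). For optimality, take $h$ to depend on a single coordinate and use Proposition \ref{lower}.
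\end{proof}

\end{document}
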